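\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\Inn}{\mathbf{Inn}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\cas}{\mathsf{case}}
\newcommand{\abort}{\operatorname{\mathsf{abort}}}
\newcommand{\fold}{\operatorname{\mathsf{fold}}}
\newcommand{\unf}{\operatorname{\mathsf{unfold}}}
\newcommand{\iter}{\operatorname{\mathsf{iter}}}
\newcommand{\coit}{\operatorname{\mathsf{coit}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\with}{\mathbin{\&}}
\newtheorem{thm}{\textsc{Theorem}}
\newtheorem{prop}{\textsc{Proposition}}
\newtheorem{lem}{\textsc{Lemma}}

\title{Exact Definability for Least and Greatest Fixpoints\\ in Game Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
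\maketitle

\begin{abstract}
We determine which innocent strategies interpret proofs of $\mu LJ$,
intuitionistic logic with least and greatest fixpoints. A finite-state strategy
is definable exactly when it is winning, and an arbitrary strategy is definable
exactly when it is the composite of two finite-state winning strategies. The
main step turns every valid circular proof into a finite proof with explicit
invariants and the same strategy, at all types and with no restriction on cuts,
contraction or interleaving of fixpoints. The construction also shows that every
sequent with a circular proof in linear logic with fixpoints has a finite proof.
\end{abstract}

\section{Introduction}

Game semantics reads a formula as a game and a proof as a winning strategy. In
the arena games of Hyland and Ong \cite{HO}, finite strategies can also be read
back as programs. Building on McCusker's recursive types \cite{McC},
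Clairambault \cite{Cla09,Cla13} extended these games to $\mu LJ$, an
intuitionistic calculus with induction and coinduction. Strategies are then
infinite, and he obtained only a weak form of completeness. He left open which
strategies come from finite proofs, and pointed to the obstacle: the induction
invariants have to be recovered from the strategy.

We answer this question by computing invariants for arbitrary circular proofs.
The closest earlier results are the following. Baelde, Doumane and Saurin
\cite{BDS15} proved definability in ludics for designs that are finite up to
copycat. Santocanale \cite{San} solved circular proofs by initial algebras and
terminal coalgebras when the only connectives are sums and products. Direct
translations to finite proofs are also known for affine system T \cite{KPP} and
for a fragment of the circular proofs of linear logic \cite{NST}. For all of
$\mu LJ$, Curzi and Das \cite{CD} showed that circular and finite proofs
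represent the same functions on natural numbers. Our translation applies at every
type and preserves the strategy itself. Grotenhuis and Otten \cite{GO} give a
general translation, but into a predicate logic with well-founded orders, which
$\mu LJ$ lacks. In some logics no translation exists \cite{BT}.

The plan of our proof comes from Walukiewicz's completeness theorem for the modal
$\mu$-calculus \cite{Wal,ALM}: treat \emph{thin} proofs first, following Kozen
\cite{Koz}, then reduce to them by determinizing automata. To make this reduction
preserve strategies we use Maehara's interpolation method in proof-relevant form.
That form goes back to \v{C}ubri\'c \cite{Cub}, and Osorio-Valencia and Saurin
\cite{OS} recently extended it to strongly valid circular proofs.

Section 2 recalls what we need about innocent strategies and fixes the winning
condition. Section 3 constructs the invariants, then derives soundness,
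completeness and the result for linear logic.

\section{Arena Games}

\subsection{Proofs and Innocent strategies}

Formulas are built from variables, $\top,\bot,\wedge,\vee,\tto$ and the binders
$\mu,\nu$. Formulas in sequents are closed. As in \cite{Cla09}, a bound variable
must be positive and must not contribute initial moves. That is, it is
\textbf{guarded}: each occurrence is separated from its binder by a $\vee$ or by
the left side of a $\tto$.

We write proofs of $\mu LJ$ as simply typed $\lambda$-terms with tuples,
projections $\pi_i$, injections $\inj_i$, $\abort$, and case analysis
$\cas(z;y.t_i)$, whose branches are $t_1$ and $t_2$. Both fixpoints have $\fold$
and $\unf$. A closed term $a:F(C)\tto C$ gives $\iter a:\mu Y.F\tto C$, and a
closed term $a:C\tto F(C)$ gives $\coit a:C\tto\nu Y.F$. A formula $F$ that is
positive or negative in $Y$ has a definable action $F(t)$ on terms.

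Terms are interpreted in the category $\Inn$ of arenas and innocent
well-bracketed strategies, where $\mu Y.F$ and $\nu Y.F$ both denote the least
solution of $Y=F(Y)$. Equality of terms means equality of strategies. An
\textbf{elimination} is a projection, an application to an argument, or $\unf$.
A map $E$ is \textbf{strict} if $E(\cas(z;y.t_i))=\cas(z;y.Et_i)$ and
$E(\abort z)=\abort z$. We use the following properties of $\Inn$
\cite{McC,Cla09}.
\begin{itemize}
\item[(E1)] The $\beta$-laws hold, as do the $\eta$-laws for $\top,\wedge,\tto$.
Also $z=\cas(z;y.\inj_iy)$ at a sum, $z=\abort z$ at $\bot$, and $\fold$ and
$\unf$ are inverse.
\item[(E2)] Eliminations, $\abort$ and $\cas(-;y.t_i)$ are strict.
\item[(E3)] $F(-)$ is a functor. It is constant if $Y$ is not free in $F$, and
$Y(t)=t$. It acts componentwise on $\wedge$ and $\tto$, acts by cases on $\vee$,
and commutes with the $\fold$ and $\unf$ of inner fixpoints.
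\item[(E4)] $\iter a$ is the unique $f$ with $f=a\circ F(f)\circ\unf$, and
$\coit a$ is the unique $f$ with $f=\fold\circ F(f)\circ a$.
\end{itemize}
Property (E4) is the part of the proof of \cite[Theorem 2]{Cla09} that does not
involve winning.

\subsection{Loops and Normal forms}

A \textbf{position} of a formula is a node of its syntax tree, each bound
variable being identified with its binder. A position stands for a closed
formula, obtained by substituting fixpoints for their variables. Placing a
formula on one side of a sequent gives each position a \textbf{side}, which flips
on the left of $\tto$. A binder is \textbf{progressing} if it is a $\mu$ on the
left or a $\nu$ on the right. An infinite path of positions is \textbf{good} if
the outermost binder that it visits infinitely often is progressing. Of two
copies of a path on opposite sides, exactly one is good.

Call sums and $\bot$ \textbf{ground}. By guardedness, the sequences
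$\vec\epsilon$ of eliminations that apply at a given type have bounded length.
Those that end at a ground type correspond to the initial moves of the arena. By
the usual definability argument \cite{HO,McC}, innocent strategies correspond
bijectively to the possibly infinite \textbf{normal forms}
\[
\begin{array}{ll}
L::=\tup{}\mid\tup{L,L}\mid\lambda x.L\mid\fold L&\text{at other types,}\\
L::=\inj_iL\mid\cas(x\vec\epsilon;y.L_i)\mid\abort(x\vec\epsilon)\mid\Omega
 &\text{at ground types,}
\end{array}
\]
where the arguments in $\vec\epsilon$ are normal forms and $\Omega$ is the
absence of a response.

P-views are the branches of the normal form. An Opponent move selects a ground
subterm and binds variables. Player responds with the head of that subterm:
either an answer $\inj_i$ to the pending question, or a question $x\vec\epsilon$
pointing to the move that bound $x$. An infinite chain of pointers follows one
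formula as it is decomposed, so it traces an infinite path of positions.

\subsection{Winning and Totality}

Place $A$ on the right. A strategy on $A$ is \textbf{total} if its normal form
contains no $\Omega$. It is \textbf{winning} if it is total and each of its
infinite P-views has a pointer chain whose path is good. It is
\textbf{finite-state} if its normal form has finitely many subterms up to
renaming of free variables. Player then needs only a finite control and a bounded
number of pointers.

This is a parity condition on infinite paths. The condition in \cite{Cla09} asks
instead for a uniform bound on how often the paths of a play take a $\mu$-loop.
Read literally, it excludes some proofs: the ordinal $\omega$, of type
$\mu X.\top\vee(\mathrm{Nat}\tto X)$, lets Opponent explore branches of every
finite length under one initial move. We therefore prove soundness for our
condition in Section~\ref{sec:int}.

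\section{Fixpoints}

\subsection{Circular systems}

Our induction needs a slightly wider class than circular proofs. A
\textbf{system} is a finite graph together with finitely many \textbf{templates},
which are formulas with a side. Each node carries a sequent and a rule, whose
premises are the successors of the node. Each formula occurrence is either
\textbf{free}, or \textbf{located} at a position of a template with the same
formula and side.

We write a rule as an equation between a term $f$ for its conclusion and terms
$f_i$ for its premises. Hypotheses that are not displayed are passed to every
premise.
\[
\begin{array}{ll}
\text{leaf}&f=t\quad\text{(any term $t$; all occurrences are free)}\\
\text{structural}&f(\Gamma)=f_1(x_1,\dots,x_k)\quad(x_j\in\Gamma)\\
\text{unary left}&f(x)=f_1(\pi_ix)\qquad f(x)=f_1(\unf x)\\
\text{unary right}&f=\lambda x.f_1(x)\qquad f=\inj_if_1\qquad f=\fold f_1\\
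\wedge_r,\ \vee_l,\ \tto_l&f=\tup{f_1,f_2}\qquad f(x)=\cas(x;y.f_i(y))
  \qquad f(x)=f_2(x\,f_1)\\
\text{release}&f=f_1\\
\text{conversion}&f(x)=f_1(t\,x)\qquad f=t\,f_1\quad\text{($t$ closed)}
\end{array}
\]
A logical rule on a located occurrence puts the new occurrences at the child
positions. On a free occurrence it produces free ones. Both fixpoint rules are
called \textbf{unfoldings}. A release makes one located occurrence free. A
conversion replaces a free occurrence by a new one, free or located.

A located occurrence in a premise \textbf{descends} from the located occurrence
that it copies, or from which a logical rule produced it. A \textbf{thread} is a
sequence of successive descendants. It is good if it is infinitely often
principal in a logical rule and its positions form a good path. A system is
\textbf{valid} if every infinite path carries a good thread from some point on.

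A \textbf{solution} assigns to each node a nonempty set of $\mu LJ$ terms, each of
which satisfies the equation of the node for some terms in the sets of the
premises.

\begin{thm}\label{main}
Every valid system has a solution.
\end{thm}

The proof occupies the next three subsections. It is effective and uses only
(E1)--(E4), so it applies to any model of these laws.

\subsection{Thin systems}

\subsubsection{Opening a binder.}
Let $b$ be a progressing binder with formula $B=\mu Y.F$ or $B=\nu Y.F$. For a
position $u$ under $b$, let $F_u$ be its formula with $Y$ left unsubstituted, and
put $F_b=Y$. Let $M$ be a formula.

In the $\mu$ case, put $N=M\wedge B$ and $\rho'=\pi_2$. Given $h:F(N)\tto M$,
define
\[
\rho=\iter\bigl(\lambda y.\tup{hy,\fold(F(\pi_2)y)}\bigr):B\tto N.
\]
In the $\nu$ case, put $N=M\vee B$ and $\rho'=\inj_2$. Given $h:M\tto F(N)$,
define $\rho=\coit c:N\tto B$, where $c$ is the case analysis with branches $h$
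and $F(\inj_2)\circ\unf$.

By (E3) and (E4), in both cases the composite of $\rho$ and $\rho'$ from $B$ to
$B$ is the identity, and respectively
\begin{equation}\label{rec}
\pi_1(\rho x)=h\bigl(F(\rho)(\unf x)\bigr),\qquad
\rho(\inj_1m)=\fold\bigl(F(\rho)(hm)\bigr).
\end{equation}

Let $\mathcal O$ be a set of occurrences located at or under $b$, closed under
taking descendants there. To \textbf{open} $b$ at $\mathcal O$, give each member
at $u$ the formula $F_u(N)$ and locate it in a new template $F(N)$. Release it as
soon as it reaches $Y$ or leaves the subtree of $b$. Where the original system
releases a member, apply also the conversion $F_u(\rho')$, which restores its
original formula. None of this depends on $h$. Unfoldings of $b$ in $\mathcal O$
and conversions into $\mathcal O$ will be treated separately.

Once $h$ is chosen, a term $g$ of an opened sequent gives a term $\hat g$ of the
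original sequent, by composition with $F_u(\rho)$ at each member of $\mathcal O$.

\begin{lem}\label{open}
$F_u(\rho)$ is strict for every right position $u$. Apart from the two exceptions
above, if $g$ and the $g_i$ satisfy the opened form of a rule, then $\hat g$ and
the $\hat g_i$ satisfy the original rule.
\end{lem}
\begin{proof}
Strictness is proved by induction on the length of the elimination sequences of
$F_u$. At a sum the map is a case analysis, and at $\bot$ and $\top$ it is the
identity. At $\wedge$, $\tto$ and inner binders, use (E1), (E2) and the induction
hypothesis. The variable $Y$ is on the right only in the $\nu$ case. By
guardedness no elimination sequence of $F$ reaches $Y$, so $F(\rho)$ is strict by
the previous cases. Hence so is $\rho=\fold\circ F(\rho)\circ c$.

By (E3), the maps $F_u(\rho)$ commute with the term former of each logical rule.
For $\vee_l$ we also move the map on the succedent into the two branches, by
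strictness. Structural rules and the remaining conversions are immediate. At a
release, $F_u(\rho)$ and $F_u(\rho')$ cancel.
\end{proof}

\subsubsection{Solving thin systems.}
A template is \textbf{thin} if no finite path carries two threads in it that
start at the same occurrence and end at distinct occurrences, one of which is
being unfolded.

\begin{prop}\label{thin}
A valid system whose templates are all thin has a solution.
\end{prop}
\begin{proof}
First record at each node a partition of the located occurrences into
\emph{families}, ordered by age. Start from each node with singleton families.
Along an edge, replace each family by its descendants, delete empty families, and
let an occurrence located by a conversion form a youngest family. This gives a
finite valid system, and its solutions give solutions of the original one. By
thinness, a family is a singleton whenever it is unfolded.

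We solve valid systems with such a family structure by induction on the number of
nodes that unfold a located occurrence. Treat the strongly connected components
in turn, successors first. At a node on no cycle, apply the rule to terms for its
premises.

Let $Z$ be a component containing a cycle. Take a path that crosses every edge of
$Z$ infinitely often, and a good thread on it. The number of families older than
that of the thread never increases, so the thread eventually stays in the $k$-th
family for some $k$. Hence every edge of $Z$ maps the $k$-th family to the $k$-th
family. This family is a singleton when it is unfolded, so all its unfoldings in
$Z$ occur infinitely often on the thread. Thus the outermost binder $b$ that it
unfolds in $Z$ is progressing. Let $U\neq\emptyset$ be the set of nodes of $Z$
where it unfolds $b$.

Every node of $Z$ is reachable from $U$. So each member of the family is at or
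under $b$, or sits at an outer binder that it never unfolds in $Z$. For $s\in U$,
let $\Gamma_s$ be the hypotheses other than the principal formula, and $C_s$ the
succedent.

Replace each edge leaving $Z$ by releases and a leaf carrying a term already
found. Open $b$ at the members of the $k$-th family, and turn each $s\in U$ into
releases and a leaf, as follows:
\[
\begin{array}{lll}
\mu:&M=\bigwedge_{s\in U}(\bigwedge\Gamma_s\tto C_s),
   &g(x)=(\pi_s\pi_1x)\tup{\Gamma_s};\\[2pt]
\nu:&M=\bigvee_{s\in U}\bigwedge\Gamma_s,&g=\inj_1(\inj_s\tup{\Gamma_s}).
\end{array}
\]
The new system inherits the families and has fewer located unfoldings. It is
valid. Indeed, its infinite paths avoid $U$, so a good thread in the $k$-th
family stays strictly under $b$ and survives in the template $F(N)$. Other
threads are untouched.

By induction the new system has a solution. For $s\in U$, choose a term $g_{s'}$
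at the premise $s'$ of $s$. Define
$hy=\tup{\lambda\tup{\Gamma_s}.g_{s'}(\Gamma_s,y)}_{s\in U}$ in the $\mu$ case, and
$h(\inj_s\tup{\Gamma_s})=g_{s'}(\Gamma_s)$ in the $\nu$ case. The terms $\hat g$
satisfy the original equations, at $U$ by \eqref{rec} and elsewhere by
Lemma~\ref{open}.
\end{proof}

Thinness was needed to keep $N$ out of $\Gamma_s$, and hence out of $M$. It fails,
for example, for a function of two trees that may call itself on two children of
the same tree. We will replace all the descendants of an occurrence by a single
formula describing their joint interaction with the rest of the sequent.

\subsection{Interpolants}

\subsubsection{Blocks.}
Fix a system, and a template $B$ whose root $b$ is a progressing binder. A
\textbf{block} at a node is a nonempty set $K$ of occurrences located in $B$. Its
side is right if it contains the succedent, and left otherwise. Write $K_i$ for
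the set of its descendants in premise $i$. An \textbf{entry} is a singleton block
consisting of the occurrence produced by an unfolding of $b$.

Given formulas $J_i$ for the $K_i$, with $J_i=\top$ if $K_i$ is empty, define a
formula $H$ from the rule at the node. Say that $K$ \emph{separates} a left rule
if it contains exactly one of the principal formula and the succedent.
\[
\begin{array}{l|l}
\text{rule}&H\\\hline
\vee_l\text{ separated by }K&J_1\vee J_2\\
\tto_l\text{ separated by }K&J_1\tto J_2\\
\text{any other binary rule}&J_1\wedge J_2\\
\text{release of a hypothesis $D\in K$, with $K$ left}&J_1\wedge D\\
\text{release of a hypothesis $D\in K$, with $K$ right}&D\tto J_1\\
\text{release of the succedent }D\in K&J_1\tto D\\
\text{any other unary rule}&J_1
\end{array}
\]
In every row, placing $H$ on the side of $K$ places $J_i$ on the side of $K_i$.

\begin{lem}\label{states}
There is a formula $J_e$ for each entry $e$, and a set of binder positions of
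these formulas, called \textbf{states}, with the following properties.
\begin{enumerate}
\item Each state $w$ is labelled by a block $K_w$ at a node. The root of $J_e$ is
a state labelled by $e$, also written $e$.
\item The formula $J_w$ of $w$ unfolds to $H\vee\bot$. For each nonempty $K_i$,
the position of $J_i$ in $H$ is a state $w_i$ labelled by $K_i$.
\item Place $J_w$ on the side of $K_w$. An infinite sequence of successive states
from $w$ is good if and only if the underlying path of the system has a good
thread starting in $K_w$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the finite graph of blocks, with edges $K\to K_i$. Its infinite paths
that contain a good thread are recognized by a nondeterministic parity automaton,
which guesses the thread. They are therefore recognized by a deterministic parity
automaton \cite{Tho}, accepting when the greatest recurring priority is even.
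Acceptance does not depend on finite prefixes, since each member of $K_i$ descends
from a member of $K$.

Unravel the product of the graph and the automaton, starting from $e$ and the
initial state. Put a back edge as soon as a vertex repeats an ancestor and no
greater priority occurs in between. Every infinite path meets such a repetition,
so the tree is finite by K\"onig's lemma. Read each tree node as a binder with
body $H\vee\bot$, and each back edge as a variable. Choose the binder to be
progressing if and only if its priority is even. Variables are positive because
the table respects sides, and they are guarded by the $\vee$.

On an infinite path, each recurring node other than the outermost one has its
subtree left infinitely often. This happens by a back edge to a recurring proper
ancestor, whose priority is at least as great. So the outermost recurring node has
the greatest recurring priority, which proves (3).
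\end{proof}

\subsubsection{Configurations.}
A \textbf{configuration} at a node consists of pairwise disjoint blocks, each with
a state that it labels, and at most one \textbf{co-block}. A co-block with state
$w$ is the complement of $K_w$ in the sequent; we require $K_w$ to contain all the
blocks of the configuration. Blocks and the co-block are \textbf{cells}, and the
remaining occurrences are \textbf{exposed}. There are finitely many
configurations.

The sequent of a configuration consists of the exposed occurrences and one formula
$J_w$ for each cell. This formula is on the side of $K_w$ for a block, and on the
opposite side for a co-block. The $i$-th successor moves each state $w$ to $w_i$
and deletes blocks that become empty. If the set $K_w$ of the co-block becomes
empty, the successor is the leaf $\vdash\top$.

Each configuration has an equation giving its term $g$ from terms $g_i$ for its
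successors. The equation starts with a \emph{prefix} that turns each $J_w$ into
its $H$. It unfolds each left cell and performs a case analysis, aborting in the
second branch. It then applies $\fold\circ\inj_1$ if the succedent is a cell. The
\emph{body} depends on the rule.

\emph{Binary rules.} Let $P$ and $Q$ be the cells or exposed occurrences holding
the principal formula and the succedent. Each left cell $z$ other than $P$ is
passed to premise $i$ as $\pi_iz$. If $P=Q$, the body is $\tup{g_1,g_2}$.
Otherwise, with $z_P$ the variable of $P$, it is:
\[
\begin{array}{l|ll}
&Q\text{ exposed}&Q\text{ a cell}\\\hline
\vee_l&\cas(z_P;y.g_i(y))&\cas(z_P;y.\inj_ig_i(y))\\
\tto_l&g_2(z_P\,g_1)&\lambda y.g_2(z_P\,g_1(y))
\end{array}
\]

\emph{Releases.} The occurrence is first \emph{exported} from its block, if it is
in one. It is then \emph{imported} into the co-block, if there is one that does
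not already contain it. Each step is determined by the $H$ of the cell concerned;
$g'$ denotes the rest of the term.
\[
\begin{array}{l|ll}
H&\text{export}&\text{import}\\\hline
J_1\wedge D&g(z)=g'(\pi_1z,\pi_2z)&g(d)=\tup{g',d}\\
D\tto J_1&g=\lambda d.g'(d)&g(z,d)=g'(z\,d)\\
J_1\tto D&g=\lambda z.g'(z)&g(z)=z\,g'
\end{array}
\]

\emph{Other unary rules} act on exposed occurrences as in the system, and pass the
cells on unchanged.

Write $\tup w$ for the configuration whose only cell is the co-block with state
$w$. Let $\mathcal C$ have a block with state $w$, and let
$\mathcal C\setminus w$ be obtained by exposing this block. Terms $g$ for
$\mathcal C$ and $p$ for $\tup w$ can be cut on $J_w$, giving a term $g[p]$ for
$\mathcal C\setminus w$.

\begin{lem}\label{plug}
If $g$ and $p$ satisfy their equations with premises $g_i$ and $p_i$, then $g[p]$
satisfies the equation of $\mathcal C\setminus w$ with premises $g_i[p_i]$. Here
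$g_i[p_i]$ means $g_i$ if the block has become empty.
\end{lem}
\begin{proof}
If $K_w$ is left, the two prefixes for $J_w$ cancel by $\beta$. If $K_w$ is right,
the prefix of $p$ is strict. It passes through the case analyses in the prefix of
$g$, and then cancels its $\fold\circ\inj_1$. It remains to compare bodies. For
binary rules there are four cases.
\begin{itemize}
\item $K_w$ is neither $P$ nor $Q$. Then $p=\tup{p_1,p_2}$, and $g$ passes the
$i$-th component to $g_i$.
\item $K_w=P=Q$. Then $g=\tup{g_1,g_2}$, and $p(z)$ is the original rule applied to
the terms $p_i(\pi_iz)$.
\item $K_w=P\neq Q$. For $\vee_l$ we have $p=\cas(x;y.\inj_ip_i(y))$, and by (E2)
the case analysis of $g$ on $p$ becomes one on $x$. For $\tto_l$ we have
$p=\lambda y.p_2(x\,p_1(y))$, so $g_2(p\,g_1)=g_2(p_2(x\,p_1(g_1)))$.
\item $K_w=Q\neq P$. For $\vee_l$ we have $p(z)=\cas(z;y.p_i(y))$, so
$p(g)=\cas(z_P;y.p_i(g_i(y)))$ by (E2). For $\tto_l$ we have $p(z)=p_2(z\,p_1)$, so
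$p(g)=p_2(g_2(z_P\,g_1(p_1)))$.
\end{itemize}
For a release from $K_w$, the export in $g$ and the import in $p$ come from the
same row of the table, and cancel by $\beta$. For any other unary step, one of the
two bodies ignores the step, and the other carries it out without inspecting
$J_w$. The exception is a structural rule, where both bodies just rename
variables. In either situation the step commutes with the cut.
\end{proof}

\subsection{Construction of the invariants}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a position \emph{active} if some occurrence located there is principal in a
logical rule. The \emph{weight} of a template is the number of its positions that
are active or lie above an active one. We use induction on the total weight of the
templates that are not thin. If there are none, Proposition~\ref{thin} applies.
Otherwise let $B$ be such a template.

Suppose that the root of $B$ is not a progressing binder. A good thread then
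eventually avoids it. Make the occurrences at the root free, and take the formulas
at its children as templates. Insert identity conversions to locate occurrences
produced from the root, and releases for those that return to it. The system
remains valid, the weight drops, and the new equations are identities.

Now suppose that the root $b$ is progressing. Take the formulas of
Lemma~\ref{states}, and put $M=\bigwedge_eJ_e$ in the $\mu$ case and
$M=\bigvee_eJ_e$ in the $\nu$ case.

\emph{Step 1: configurations with a co-block.} Make these into a system
$\mathcal S_1$ by expanding each equation into rules. The side premises, for
$\abort$ and for imports, end in releases and a leaf. Each $J_e$ is a template on
either side, and each cell is located at its state. Unused components of cells are
weakened, and exported formulas are released at once. Exposed occurrences keep
their locations. Then open $b$ at all exposed occurrences in $B$. When such an
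occurrence unfolds $b$ and produces the entry $e$, replace this unfolding by the
conversion
\begin{equation}\label{create}
g(x)=g_1(\pi_e\pi_1x),\qquad\text{respectively}\qquad g=\inj_1(\inj_eg_1),
\end{equation}
leading to the successor configuration with a new block in state $e$.

The templates $J_e$ are thin in $\mathcal S_1$. Indeed, a cell is unfolded only in
the prefix, before it is copied or split, and it has at most one descendant in the
next configuration. The template $F(N)$ has smaller weight than $B$.

To check validity, take an infinite path, and let $w$ be the state of its initial
co-block. If no good thread starts in $K_w$ along the underlying path, then the
thread of the co-block is good, by Lemma~\ref{states}(3) and the change of side.
Otherwise consider such a thread. If it ever belongs to a block, it stays in that
block, and the thread of the block is good by Lemma~\ref{states}(3). If not, it
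stays exposed and never unfolds $b$, so it is a good thread in $F(N)$.

By induction $\mathcal S_1$ has a solution. Choose a term $g_e$ at each
configuration $\tup e$. Its sequent is $F(N)\vdash J_e$, respectively
$J_e\vdash F(N)$. Let $h$ be the tuple, respectively the case analysis, of the
$g_e$. This defines $\rho$. Putting $p_e=\hat g_e$, we get from \eqref{rec}
\begin{equation}\label{entry}
\pi_e\pi_1(\rho x)=p_e(\unf x),\qquad\text{respectively}\qquad
\rho(\inj_1(\inj_ej))=\fold(p_e(j)).
\end{equation}

\emph{Step 2: terms for the blocks.} Define sets $\mathcal P(w)$ inductively. If
$g$ belongs to the solution at a configuration with co-block $w$ and blocks
$w^1,\dots,w^k$, where $k\geq0$, and $p^j\in\mathcal P(w^j)$ for each $j$, then
$\hat g[p^1]\cdots[p^k]\in\mathcal P(w)$. In particular $p_e\in\mathcal P(e)$.

We claim that each member of $\mathcal P(w)$ satisfies the equation of $\tup w$,
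with premises in the sets $\mathcal P(w_i)$, or $\tup{}$ for a premise
$\vdash\top$. We use induction on its construction.

If \eqref{create} is not used at this configuration, Lemma~\ref{open} shows that
$\hat g$ satisfies the unopened equation with premises $\hat g_i$. If
\eqref{create} is used, then \eqref{entry} shows that $\hat g$ satisfies the
unopened equation with premise $\hat g_1[p_e]$; Lemma~\ref{open} still handles the
prefix. By the induction hypothesis the $p^j$ satisfy their equations, so we can
apply Lemma~\ref{plug} once for each block. The resulting premises again have the
form that defines $\mathcal P$. This proves the claim.

\emph{Step 3: configurations without a co-block.} Make these into a system
$\mathcal S_2$ in the same way. A conversion may now produce an exposed occurrence
at a position $u$ of $B$. We compose that conversion with $F_u(\rho)$, which is
available from Step 1. The conclusion of Lemma~\ref{open} then holds for this rule
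too.

An infinite path of $\mathcal S_2$ lies over one of the original system, which has
a good thread. If this thread is in $B$, we argue as in Step 1. Otherwise it is
still present in $\mathcal S_2$. So $\mathcal S_2$ is valid. Templates other than
$B$ gain no weight, and remain thin if they were thin. The $J_e$ are thin, and $B$
has been replaced by $F(N)$. By induction $\mathcal S_2$ has a solution.

Assign to each original node all terms $\hat g[p^1]\cdots[p^k]$, where $g$ belongs
to this solution at a configuration over the node, and the $p^j$ belong to the
sets $\mathcal P$ of its blocks. The configuration without cells makes this set
nonempty. The argument of Step 2 shows that these terms satisfy the equations of
the configurations without cells, which are the original equations.
\end{proof}

\subsection{Interpretation of $\mu LJ$}\label{sec:int}

\subsubsection{Circular proofs.}
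A \textbf{circular proof} is a finite graph of structural rules, logical rules,
axioms and cuts $f=f_2(f_1)$. Its templates are the end formulas and the cut
formulas. After duplicating nodes to record positions, all its occurrences are
located, and validity is the usual thread condition \cite{BDS16,CD}. Its strategy
$\intr\Pi$ is the value at the root of the least solution of its equations in
$\Inn$.

\begin{thm}\label{circ}
For every valid circular proof $\Pi$ there is a $\mu LJ$ proof $t$ of the same
sequent with $\intr t=\intr\Pi$.
\end{thm}
\begin{proof}
Suppose first that $\Pi$ is cut-free. Releasing all occurrences before each leaf
makes it a valid system. Take $t$ at the root of a solution. Both $t$ and
$\intr\Pi$ extend to families of strategies on the infinite unfolding of $\Pi$
that satisfy all the equations. We show that there is only one such family.

Call two strategies $k$-close if they have the same P-views of length at most
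$2k$. Every rule preserves $k$-closeness. The premises of $\vee_l$ and $\vee_r$,
and the first premise of $\tto_l$, need only be $(k-1)$-close, since at least two
moves are added to their views. By guardedness, a good thread crosses a $\vee$
infinitely often or changes side infinitely often. So every infinite path enters
such premises infinitely often. By K\"onig's lemma, the two families are $k$-close
for every $k$.

In general, add to every sequent a hypothesis $i_A:A\tto A$ for each cut formula
$A$, and replace each cut by $f=f_2(i_Af_1)$. This gives a valid cut-free proof.
Substituting identities for the $i_A$ in its finite approximants gives the
approximants of $\Pi$. By continuity, the same substitution in the term obtained
above gives $\intr\Pi$.
\end{proof}

\subsubsection{Soundness.}
The next proof combines orthogonality with the signatures of Streett and Emerson
\cite{SE}.

\begin{prop}\label{sound}
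The strategy of every $\mu LJ$ proof is winning.
\end{prop}
\begin{proof}
Let $t:A$ be closed. Suppose that a branch $\beta$ of its normal form ends in
$\Omega$, or is infinite with no good pointer chain. Let $L_0,L_1,\dots$ be its
ground subterms. Give distinct names to the variables bound along $\beta$, and
allow strategies to have these variables free.

Say, coinductively, that $v$ \emph{follows $\beta$ from $k$} if two conditions
hold. First, $v$ has the same type and head move as $L_k$, or both are $\Omega$.
Second, unless they are $\Omega$, the subterm of $v$ selected by the next Opponent
move of $\beta$, with the variables bound by that move instantiated as in $\beta$,
follows $\beta$ from $k+1$. For an Opponent question $q$ of $\beta$, let
$\mathcal F_q$ be the set of strategies that follow $\beta$ from some $k$ at which
$q$ is pending. For a set $V$ of strategies of one type, put
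\[
\cl V=\{v\mid Ev\notin\mathcal F_q\text{ for all $q$ and all strict $E$ with }
E(V)\cap\mathcal F_q=\emptyset\}.
\]
This is a closure operator, and preimages of closed sets under strict maps are
closed.

Interpret formulas as sets of strategies. Put $\|\bot\|=\cl\emptyset$ and
$\|A_1\vee A_2\|=\cl\{\inj_iv\mid v\in\|A_i\|\}$. Interpret $\top$, $\wedge$ and
$\tto$ as in any logical predicate. Interpret $\mu$ and $\nu$ as the least and
greatest fixpoints of $V\mapsto\fold\|F\|(V)$ among all sets. For each closed
formula $C$ the set $\|C\|$ is closed, by induction on the length of elimination
sequences. Hence $\cas$ and $\abort$ preserve these sets. By induction on $F$, if
$f$ maps $V$ into $V'$ then $F(f)$ maps $\|F\|(V)$ into $\|F\|(V')$, and the other
way round for negative $F$. So $\iter$ and $\coit$ preserve the sets, by (E4) and
the definition of the two fixpoints. Therefore $t\in\|A\|$.

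A \emph{signature} $\alpha$ assigns ordinals to the non-progressing binders of $A$.
Let $\|u\|^\alpha$ be the set at position $u$ when their variables are read as the
corresponding approximants. Membership in a least fixpoint, and non-membership in
a greatest one, have a witness at an earlier approximant. So membership on the
right and non-membership on the left pass through an unfolding without changing
the ordinals of outer binders. If a non-progressing binder was reached through its
variable, its own ordinal decreases. An infinite path traced in this way must be
good.

Consider two situations:
\begin{itemize}
\item[(R)] a question $q$ of $\beta$ opens a right position $u$ by eliminations
$\vec\epsilon$, and $v\vec\epsilon\in\mathcal F_q$ for some $v\in\|u\|^\alpha$;
\item[(L)] a variable $x$ of $\beta$ at a left position $u$ is not in
$\|u\|^\alpha$.
\end{itemize}
Initially (R) holds with $v=t$.

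In case (R), follow $\vec\epsilon$. If one of its variables is not in the required
set, we get (L). Otherwise $v\vec\epsilon$ lies in a ground set $\cl V$, where $V$
is the set of generators above. Taking $E$ to be the identity shows that some
$\inj_iv'\in V$ lies in $\mathcal F_q$. So $\beta$ answers $q$ with $\inj_i$, and
its next move gives (R) with $v'$.

In case (L), there are eliminations $\vec\epsilon$, with arguments in the required
sets, such that $x\vec\epsilon$ is outside a ground set $\cl V$. So
$E(x\vec\epsilon)\in\mathcal F_q$ for some $q$ and some strict $E$ with
$E(V)\cap\mathcal F_q=\emptyset$. By strictness, $E(x\vec\epsilon)$ is
$\cas(x\vec\epsilon;y.E(\inj_iy))$ or $\abort(x\vec\epsilon)$. Thus $\beta$ plays
this question on $x$. If Opponent then opens an argument, we get (R). If Opponent
answers and binds $y$, then $E(\inj_iy)\in\mathcal F_q$, so $\inj_iy\notin V$ and
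we get (L) for $y$.

Repeating these steps traces an infinite good pointer chain in $\beta$, a
contradiction.
\end{proof}

\subsubsection{Completeness.}
We can now describe the image of the interpretation.

\begin{thm}\label{complete}
For an innocent strategy $\sigma$ on a formula $A$, the following are equivalent.
\begin{enumerate}
\item $\sigma$ is the interpretation of a $\mu LJ$ proof.
\item $\sigma=\sigma_1;\sigma_2$ for some formula $A'$ and finite-state winning
strategies $\sigma_1$ on $A'$ and $\sigma_2$ on $A'\tto A$.
\item $\sigma$ is the interpretation of a valid circular proof.
\end{enumerate}
Moreover, a finite-state strategy is definable if and only if it is winning, and
this is decidable from a finite presentation of its normal form.
\end{thm}
\begin{proof}
A total finite-state strategy gives a cut-free circular proof. Its nodes are the
subterms up to renaming, together with the positions of their type and of their
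free variables. A head $x\vec\epsilon$ is a contraction followed by left rules, and
variables that are no longer free are weakened. Infinite paths from the root are
infinite P-views, and good threads correspond to good pointer chains. So the proof
is valid exactly when the strategy is winning. In that case it denotes the
strategy, by the uniqueness shown for Theorem~\ref{circ}. One cut now gives
(2)$\tto$(3), and (3)$\tto$(1) is Theorem~\ref{circ}. Validity is an inclusion of
$\omega$-regular languages, so the last sentence of the theorem follows with
Proposition~\ref{sound}.

For (1)$\tto$(2), consider the least strategies with
\[
I\,a\,x=a\bigl(F(Ia)(\unf x)\bigr),\qquad
I'a\,x=\fold\bigl(F(I'a)(a\,x)\bigr),
\]
where $a:F(C)\tto C$, respectively $a:C\tto F(C)$. By (E4) they give $\iter a$ and
$\coit a$. We show that they are finite-state and winning.

Let $\Phi$ be the finite set of the maps $F_u(Ia)$, respectively $F_u(I'a)$, and
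of the identities at the positions of $C$. A \emph{spine} is a variable followed
by eliminations whose arguments have the form $\phi y$, with $\phi\in\Phi$ and $y$
a variable. There are finitely many spines up to renaming. To normalize $\phi n$,
where $n$ is a spine, apply eliminations with fresh variables and push them
through $\phi$ by (E3). This extends $n$ to a spine $n'$, and one of three things
happens.
\begin{itemize}
\item We reach a ground type, and obtain $\cas(n';y.\inj_i(\phi_iy))$ or
$\abort n'$.
\item We reach $Y$ in the case of $I$. The head is then $a$, with first argument
$F(Ia)(\unf n')$, and the remaining eliminations are copied by identities.
\item We reach $Y$ in the case of $I'$. We continue with $F(I'a)(a\,n')$, and by
guardedness reach a ground type before $Y$. The head is $a$, with first argument
$n'$.
\end{itemize}
In each case there is a head move, and all terms left to normalize are again maps
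of $\Phi$ applied to spines. So the strategies are total and finite-state.

An infinite branch meets infinitely many terms $\phi y$. If these are eventually
identities of $C$, the branch is eventually a copycat. It then has two pointer
chains on opposite copies of one path, and one of them is good. Otherwise the
positions $u$ of these terms lie on a chain in the fixpoint formula. If this chain
returns to $Y$ infinitely often, it is good. If not, it is eventually mirrored by a
chain in $F(C)$ on the opposite side, and again one of the two is good.

By bracket abstraction, a closed term is an applicative combination of constants
$c_1,\dots,c_k$. Each is an instance of $I$, $I'$, $\mathsf S$ or $\mathsf K$, or
the combinator for one of the other term formers. Take
$\sigma_1=\tup{c_1,\dots,c_k}$, and let $\sigma_2$ be the same applicative
combination of the projections of a variable. The normal forms of $\sigma_2$ and
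of the constants other than $I$ and $I'$ consist of a finite part followed by
copycats. Hence $\sigma_1$ and $\sigma_2$ are finite-state and winning.
\end{proof}

The type $\nu X.X\vee X$ of Boolean streams shows that two simpler descriptions
fail. Its finite-state total strategies are the eventually periodic streams, so
one factor does not suffice in (2). Its definable streams are uniformly recursive,
so diagonalization gives a recursive winning strategy that is not definable.

\subsubsection{Linear logic.}
The construction of the invariants does not rely on contraction or weakening, and
it carries over to the finite \cite{BM} and circular \cite{BDS16} calculi for
linear logic with fixpoints.

\begin{thm}
In propositional linear logic with fixpoints, with or without exponentials, every
sequent that has a valid circular proof has a finite proof with cuts and explicit
coinduction.
\end{thm}
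\begin{proof}
We list the changes to the proof of Theorem~\ref{main}. Sequents are one-sided, the
progressing binders are the $\nu$'s, and guardedness is not needed. A solution now
means only that the sequent of each node has a finite proof. Leaves are provable
sequents. A conversion passes from $A$ in the conclusion to $A'$ in the premise,
where $A'\vdash A$ is provable. A cut is a binary rule producing two free
occurrences, which conversions may then locate.

To open a binder, take $N=M\oplus B$. We have $B\vdash N$, and $M\vdash F(N)$ gives
$N\vdash B$ by coinduction. Both entailments lift to every $F_u$. In
Proposition~\ref{thin}, take $M=\bigoplus_{s\in U}\bigotimes\Gamma_s^\perp$, where
$\Gamma_s$ is the context of the unfolding.

In Lemma~\ref{states}, let $J_w$ unfold to $H$, and put $J_i=\bot$ when $K_i$ is
empty. Put $H=J_1\parr D$ for the release of $D\in K$, use the table below for the
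rules it lists, and put $H=J_1$ otherwise.
\[
\begin{array}{l|cc}
\text{rule}&\text{principal formula in }K&\text{otherwise}\\\hline
\with&J_1\with J_2&J_1\oplus J_2\\
\otimes,\ \text{cut}&J_1\otimes J_2&J_1\parr J_2\\
\text{promotion}&!J_1&?J_1
\end{array}
\]
A block contributes $J_w$ to the sequent, and a co-block contributes $J_w^\perp$.
A cut counts as principal in the co-block, if there is one. The two columns are
dual, so a cell has the first shape if it holds the principal formula, and the
second shape otherwise.

Reading upwards after unfolding the cells, each configuration is derived from its
successors as follows. For $\with$, apply $\with$ and then $\oplus$ on the other
cells. For $\otimes$ or cut, apply $\parr$ on the other cells and then $\otimes$ or
cut. For promotion, promote and then derelict the other cells. An export is a
$\parr$, and an import is a $\otimes$ with an axiom. An empty block is removed by
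the rule for $\bot$, and $\vdash1$ replaces the leaf $\vdash\top$.

The arguments for thinness, weight and validity are unchanged. Step 1 proves
$\vdash J_e^\perp,F(N)$ for every $e$, hence $N\vdash B$ for $M=\bigoplus_eJ_e$.
Step 2 is not needed. Step 3 proves the opened sequents without cells, and cuts
with $F_u(N)\vdash F_u(B)$ give the original sequents.
\end{proof}

\section{Conclusion and Future Work}

The strategies definable in $\mu LJ$ are exactly those generated under composition
by finite-state winning strategies. The invariants can be computed: they are
interpolants, with fixpoints chosen by a deterministic parity automaton.

Two questions are not settled here. First, Theorem~\ref{main} gives solutions in
every model of (E1)--(E4), but we proved uniqueness only in $\Inn$, for cut-free
proofs. Second, Curzi and Das \cite{CD} identify the numerical functions of
$\mu LJ$ as those provably recursive in $\Pi^1_2\text{-}\mathsf{CA}_0$. One may ask
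whether every recursive strategy that this theory proves winning is definable. Such
a strategy can keep unboundedly many pointers, whereas Lemma~\ref{states} needs
finitely many blocks.

\end{document}
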